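\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\FT}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Jm}{J_{\max}}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title{Nonparametric estimation for compound Poisson and L\'evy processes robust to endogenous observation schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A L\'evy process is observed over a period of length $T$ at stopping times that are at most $\Delta$ apart. The rule generating these times is unknown, may depend on the unobserved path and may change from one observation to the next. For a compound Poisson process of intensity $\lambda$, we construct an estimator of the L\'evy density that adaptively attains the minimax rate of continuous observation, uniformly over all such rules. It does so under a logarithmic moment if $\lambda\Delta<\log2$, and for every $\lambda\Delta$ if the jumps have exponential tails or, on bounded intervals, if they are positive. The constant $\log2$ is sharp: above it, two smooth L\'evy densities with nearly exponential tails can produce data with exactly the same law. With a Brownian part or infinite activity, this can happen for every $\Delta>0$. Exponential tails restore identifiability for all L\'evy processes, but the minimax rate for smoothness $s$ is then $(\log\log T)^{-s}$.
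\end{abstract}

\noindent\textit{Key words: adaptive nonparametric estimation, compound Poisson process, endogenous sampling, identifiability, L\'evy density, non-linear inverse problem, Wald's identity}

\noindent\textit{MSC 2020 subject classification}: Primary: 62G07; Secondary: 60G40, 60G51, 62G20, 62M05.

\section{Introduction}

\subsection{The statistical non-linear inverse problem}

Let $Y$ be a compound Poisson process with L\'evy measure $\nu$ and intensity $\lambda=\nu(\R)$. Then $\E e^{i\xi Y_t}=e^{t\psi(\xi)}$, where $\psi=\FT\nu-\lambda$ and $\FT$ is the Fourier transform. Suppose that $Y$ is recorded at times $0=t_0<t_1<\cdots$, and write $\tau_j:=t_j-t_{j-1}$ and $Z_j:=Y_{t_j}-Y_{t_{j-1}}$. If the times are deterministic, or independent of $Y$, then
\begin{equation}\label{eq:exo}
\E\big[e^{i\xi Z_j}\,\big|\,\tau_j\big]=e^{\tau_j\psi(\xi)},
\end{equation}
and $\nu$ is estimated by inverting this relation.

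Often, however, it is the process that triggers the observation. An insurance account is reviewed at the end of the quarter, or earlier if claims are heavy; a price is quoted because it has moved. Such times are called endogenous. For them \eqref{eq:exo} is false, and the map from $\nu$ to the law of the data involves a rule that the statistician rarely knows. We assume only that the $t_j$ are stopping times with $\tau_j\le\Delta$. What remains of \eqref{eq:exo} is Wald's identity \cite{W44},
\begin{equation}\label{eq:wald}
\E\big[e^{i\xi Z_j-\tau_j\psi(\xi)}\,\big|\,\text{past at time }t_{j-1}\big]=1 .
\end{equation}
We ask when $\nu$ can still be recovered, and at what rate.

\subsection{Our results and related literature}

For equispaced observations there are two classical constructions. One inverts a series of convolution powers \cite{BG03,D13,CDG14}. The other, the spectral approach, takes the logarithm of the empirical characteristic function \cite{BR06,EGS07,NR09}. Coca \cite{C18} showed that the two coincide where the series converges, which it does if $\lambda\Delta<\log2$. He also proved that a single spectral estimator is adaptive and minimax-optimal in $L^p$ at both high and low frequencies; see \cite{DK18} for a related result in $L^2$. His aim, an estimator whose user need not decide which observation regime applies, is our starting point.

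Irregular and random designs have been studied when they are exogenous \cite{K18,B11}, as have random sums with a known counting law \cite{BMP24}. Work on endogenous times concerns volatility or jump activity in a high-frequency limit \cite{F10,LMRZZ14,RT11}, parametric models sampled with a state-dependent intensity \cite{DG04}, or first-passage rules \cite{A12}. To our knowledge, neither identifiability nor rates for the L\'evy density have been established under general stopping times. We prove the following.

\begin{enumerate}
\item For compound Poisson processes, one estimator attains the rate of continuous observation, adaptively and uniformly over all schemes. This holds if $\lambda\Delta<\log2$, if the jumps have exponential tails, or, on bounded intervals, if they are positive (Theorem \ref{thm:adapt}). On equispaced data the construction reduces to the spectral one.
\item The threshold for identifiability without tail conditions is exactly $\lambda\Delta=\log2$. Above it, the condition $\int e^{\omega(|x|)}\nu(dx)<\infty$, with $\omega$ concave, suffices if and only if $\int^\infty\omega(x)x^{-2}dx=\infty$. With a Brownian part or infinite activity, the same tail criterion applies for every $\Delta>0$ (Theorems \ref{thm:ident} and \ref{thm:nonident}).
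\item Over general L\'evy processes with exponential tails, the minimax rate is $(\log\log T)^{-s}$ (Theorem \ref{thm:levy}).
\end{enumerate}

\subsection{Adaptive estimation with an unknown observation rule}

We estimate $\psi(\xi)$ by following a root of the empirical version of \eqref{eq:wald} as $\xi$ moves away from zero. For equispaced data the roots stay $2\pi/\Delta$ apart, and this procedure is the distinguished logarithm. An endogenous rule can make two roots collide, after which the data need not tell which one to follow. Our first tool is a sharp inequality that excludes collisions when $\lambda\Delta\le\log2$.

For larger $\lambda\Delta$ we show that the number of near-collisions in a complex strip is bounded uniformly in the rule. Some horizontal line therefore avoids them all, and it can be selected from the data. Exponential weights were used for positive jumps in \cite{BG03}, and lines avoiding known zeros were used for deconvolution in \cite{BG21}. Here the zeros are unknown and random.

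Since the scheme need not be stationary, the derivative of the estimating function obeys no law of large numbers, and empirical process theory does not apply. We bound its reciprocal pathwise as a Fourier multiplier, and prove concentration for kernel-smoothed measure-valued martingales.

The negative results force a collision on an interval of frequencies and exchange the roots there. They are in the tradition of characteristic functions that agree on an interval \cite[Section XV.2]{F71}. One of them builds a stopping time from its occupation measure, an idea from Skorokhod embedding \cite{R71}.

\subsection{Outline}

Sections \ref{sec:setting} to \ref{sec:est} give the setting, the assumptions and the estimator. Section \ref{sec:guar} contains the statistical results, and Section \ref{sec:mart} the inequality behind the constant $\log2$. The proofs are in Section \ref{sec:proofs}.

\section{Main results}

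\subsection{Setting and definitions}\label{sec:setting}

Let $(\mathcal A_t)$ be a filtration satisfying the usual conditions. Let $Y$ be an adapted real L\'evy process whose increments after $t$ are independent of $\mathcal A_t$. We write $\psi$, $\sigma^2$ and $\nu$ for its exponent, Gaussian variance and L\'evy measure, and identify a measure with its density when it has one. The filtration may carry extra randomness.

A \emph{scheme of mesh $\Delta$} is a sequence of stopping times $0=t_0<t_1<\cdots\to\infty$ with all $\tau_j\le\Delta$. The collection of these schemes is $\mathfrak S_\Delta$. As $\Delta$ is only an upper bound, $\mathfrak S_\Delta$ contains the high-frequency designs too. The data are $(\tau_j,Z_j)_{j\le n}$, where $n:=\min\{j:t_j\ge T\}$. We keep $\Delta$ fixed and let $T\to\infty$.

We set $\FT Q(\xi):=\int e^{i\xi x}Q(dx)$. For a signed measure $Q$, we write $\norm Q$ for its total variation and $\exp^*Q:=\sum_{l\ge0}Q^{*l}/l!$. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to constants, and $c,C>0$ may change from line to line.

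\subsection{Function spaces and kernels}

Fix a real, even Schwartz function $K$ such that $\FT K$ equals $1$ on $[-1/2,1/2]$ and vanishes outside $[-1,1]$. Let $K_J:=2^JK(2^J\cdot)$. For the Besov spaces $B^s_{p,\infty}(\R)$, with $s>0$ and $p\in[1,\infty]$, we have \cite[Section 4.3]{GN16}
\begin{equation}\label{eq:bias}
\norm{K_J*f-f}_p\lesssim2^{-Js}\norm f_{B^s_{p,\infty}} .
\end{equation}

A \emph{weight} is a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. It is \emph{quasi-analytic} if $\int_1^\infty\omega(x)x^{-2}dx=\infty$. Thus $\alpha x$ is quasi-analytic, and $x^a$ with $a<1$ is not. Put $W(x):=e^{-\omega(|x|)}/(1+x^2)$. Weights are subadditive, so
\begin{equation}\label{eq:W}
W(x-y)\le2(1+y^2)e^{\omega(|y|)}W(x)\qquad\text{and}\qquad W*W\lesssim W .
\end{equation}

\subsection{Assumptions and the estimator}\label{sec:est}

\subsubsection{Assumptions}

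Let $Y$ be compound Poisson and write $\nu_\eta(x):=e^{\eta x}\nu(x)$. For $\alpha\ge0$ and $s,B,\bar\lambda>0$, let $\mathcal V$ be the class of L\'evy densities with $\lambda\le\bar\lambda$ and
\[
\norm{\nu_\eta}_{B^s_{p,\infty}}+\norm{\nu_\eta}_\infty+\int\log(e+|x|)\,\nu_\eta(x)\,dx\le B\qquad\text{for all }|\eta|\le\alpha .
\]
The loss is that of $L^p(I)$, and we consider three cases.
\begin{itemize}
\item[(A)] \emph{Logarithmic moment:} $\alpha=0$, $\bar\lambda\Delta<\log2$, $p\in[2,\infty]$ and $I=\R$.
\item[(B)] \emph{Exponential tails:} $\alpha>0$, $\bar\lambda\Delta$ is arbitrary, $p\in[1,\infty]$ and $I=\R$.
\item[(C)] \emph{Positive jumps:} $\alpha=0$, $\mathcal V$ is restricted to densities on $[0,\infty)$, $\bar\lambda\Delta$ is arbitrary, $p\in[1,\infty]$ and $I=[0,x_0]$ for some $x_0>0$.
\end{itemize}

\subsubsection{The estimator}

Fix a lower bound $s_0>0$ for the smoothness, as small as desired, and put $\vartheta:=2s_0/(2s_0+1)$. Let $\Xi=2^{\Jm}$ be the largest power of two not exceeding $T^{1-\vartheta}$. Let $q:=8/\vartheta+2p$ if $p<\infty$, and $q:=8/\vartheta$ if $p=\infty$. Define
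\[
G(\zeta,z):=\frac1T\sum_{j\le n}\big(e^{i\zeta Z_j-z\tau_j}-1\big),\qquad H(l):=\frac1T\sum_{j\le n}\big(e^{l\tau_j}\one_{Z_j=0}-1\big).
\]
The estimator $\hat\lambda$ is the zero of the increasing function $H$. We set $\hat\lambda=0$ if no increment vanishes.

For $\eta\in\R$, the function $z\mapsto G(-i\eta,z)$ has exactly one real zero. There is at most one continuous function $\hat\psi_\eta$ on $[-\Xi,\Xi]$ that equals this zero at $\xi=0$ and whose value at each $\xi$ is a simple zero of $G(\xi-i\eta,\cdot)$. If it exists, put
\[
\gamma(\eta):=\min_{|\xi|\le\Xi}\big|\partial_zG\big(\xi-i\eta,\hat\psi_\eta(\xi)\big)\big| .
\]
Otherwise put $\hat\psi_\eta:=0$ and $\gamma(\eta):=0$. We estimate $\nu_\eta$ by
\[
\hat\nu_{\eta,J}:=\FT^{-1}\big[(\hat\psi_\eta+\hat\lambda)\,\FT K_J\big],\qquad0\le J\le\Jm .
\]

Next we select the best-conditioned line. Let $\eta_0$ equal $0$, $\alpha/(3q+3)$ and $1$ in cases (A), (B) and (C), respectively. With $L:=\lceil\log T\rceil$, let $\hat\eta_\pm$ maximise $\gamma$ over the grid $\{\pm\eta_0(1+l/L):l=0,\dots,L\}$. Put $\hat\eta(x):=\hat\eta_+$ if we are in case (B) and $x\ge0$, and $\hat\eta(x):=\hat\eta_-$ otherwise. Then
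\[
\hat\nu_J(x):=e^{-\hat\eta(x)x}\,\hat\nu_{\hat\eta(x),J}(x),\qquad x\in I .
\]
In case (A) this is simply $\hat\nu_{0,J}$.

Finally, we choose $J$ by Lepski\u{\i}'s method in the form of \cite{GL11}. Let $\ell_p:=1$ for $p<\infty$, $\ell_\infty:=\log T$ and $v_J:=\sqrt{2^J\ell_p/T}$. For a constant $\kappa$, let $\hat J$ minimise
\[
\mathrm{crit}(J):=\max_{J\le J'\le\Jm}\big(\norm{\hat\nu_J-\hat\nu_{J'}}_{L^p(I)}-2\kappa v_{J'}\big)_++2\kappa v_J .
\]
The estimator $\hat\nu$ is $\hat\nu_{\hat J}$ if its $L^p(I)$-norm is at most $\log T$, and zero otherwise.

\subsubsection{Implementation and the equispaced case}

The function $\hat\psi_\eta$ solves the scalar differential equation $\hat\psi_\eta'=-\partial_\zeta G/\partial_zG$. It can therefore be computed along a grid of frequencies and inverted by a fast Fourier transform. If all the gaps are equal, $\tau_1\hat\psi_0$ is the distinguished logarithm of the empirical characteristic function, and $e^{-\hat\lambda\tau_1}$ is the proportion of zero increments. Up to truncations, $\hat\nu_{0,J}$ is then the convolution-kernel estimator of \cite{C18}.

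\subsection{Asymptotic guarantees and their limits}\label{sec:guar}

\subsubsection{Minimax-optimality and adaptation}

Let $\varepsilon_T:=(T/\ell_p)^{-s/(2s+1)}$.

\begin{thm}\label{thm:adapt}
In each of the cases (A), (B) and (C) there is a constant $\kappa_0$, depending only on $p,s_0,\alpha,B,\bar\lambda,\Delta,I$ and $K$, with the following property. For every $\kappa\ge\kappa_0$, every $s\ge s_0$ and all large $T$,
\[
\sup_{\nu\in\mathcal V}\ \sup_{\mathfrak S_\Delta}\ \E\norm{\hat\nu-\nu}_{L^p(I)}\lesssim\varepsilon_T .
\]
\end{thm}

The scheme in the supremum may depend on $\nu$ and on $T$. The rate cannot be improved even if the whole path is observed. Indeed, the Kullback--Leibler divergence between paths on $[0,T]$ is at most $T\int(\nu-\nu_0)^2/\nu_0$, so the standard lower bounds \cite[Section 2.6]{T09} apply around a small smooth $\nu_0$ supported in $I$.

\subsubsection{Identifiability and sharpness of the assumptions}

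Call two L\'evy processes \emph{$\Delta$-confounded} if each has a scheme of mesh $\Delta$ such that the two infinite sequences $(\tau_j,Z_j)_{j\ge1}$ have the same law.

\begin{thm}\label{thm:ident}
Two $\Delta$-confounded L\'evy processes have the same law if either
\begin{itemize}
\item[(a)] one of them is compound Poisson with $\lambda\Delta\le\log2$; or
\item[(b)] both L\'evy measures integrate $e^{\omega}$ over $(1,\infty)$, for some quasi-analytic weight $\omega$.
\end{itemize}
\end{thm}

No densities are assumed here. Part (b) involves one tail only, and by symmetry it may be the left one.

\begin{thm}\label{thm:nonident}
Let $\Delta>0$ and let $\omega$ be a weight that is not quasi-analytic.
\begin{itemize}
\item[(a)] If $\lambda\Delta>\log2$, there are two $\Delta$-confounded compound Poisson processes of intensity $\lambda$ with different L\'evy densities $\nu,\nu'\asymp W$. All derivatives of these densities are bounded and integrable.
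\item[(b)] Every L\'evy process with $\nu(dx)\gtrsim W(x)dx$, and with $\sigma>0$ or $\nu(\R)=\infty$, is $\Delta$-confounded with one whose L\'evy measure $\nu'\ne\nu$ satisfies $\nu/2\le\nu'\le2\nu$.
\end{itemize}
\end{thm}

Part (b) applies, for instance, to every symmetric stable process with jumps, however small $\Delta$ is. Theorems \ref{thm:adapt} and \ref{thm:nonident}(a) together give a dichotomy.

\begin{corol}
Let $\alpha=0$ and $p\in[2,\infty]$. The minimax risk $\inf_{\tilde\nu}\sup_{\mathcal V}\sup_{\mathfrak S_\Delta}\E\norm{\tilde\nu-\nu}_p$ is of order $\varepsilon_T$ if $\bar\lambda\Delta<\log2$. It is bounded away from zero if $\bar\lambda\Delta>\log2$ and $B$ is large enough.
\end{corol}

For equispaced data, $\lambda\Delta<\log2$ is a limitation of one method, which the spectral approach removes. For endogenous data the same number limits every method. The failure can occur even when the rule is known. If an unobserved fair coin chooses at time zero between the two rules in Theorem \ref{thm:nonident}(a), every estimator has risk at least $\norm{\nu-\nu'}_p/4$ at $\nu$ or at $\nu'$.

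We do not determine the rate at $\bar\lambda\Delta=\log2$. Note also that some restriction on the gaps is needed: observing at every second jump reveals only $\lambda$ and $\nu*\nu$, which in general do not determine $\nu$ \cite[Section XV.2]{F71}.

\subsubsection{General L\'evy processes}

For $s,\alpha,B>0$, let $\mathcal L$ be the class of L\'evy processes with a L\'evy density for which
\[
|\E Y_1|,\qquad\sigma^2,\qquad\int e^{\alpha|x|}x^2\nu(x)dx\qquad\text{and}\qquad\norm{x^2\nu}_{B^s_{2,\infty}}
\]
are all at most $B$. This class is identifiable by Theorem \ref{thm:ident}(b).

\begin{thm}\label{thm:levy}
For all $s,\alpha,B,\Delta>0$, as $T\to\infty$,
\[
\inf_{\tilde\nu}\ \sup_{\mathcal L}\ \sup_{\mathfrak S_\Delta}\ \E\norm{x^2(\tilde\nu-\nu)}_2\asymp(\log\log T)^{-s}.
\]
The lower bound holds already for a Brownian motion of known variance plus a compound Poisson process.
\end{thm}

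With a Brownian part and equispaced data, the rates are powers of $\log T$ \cite{NR09,G09}. Thus endogeneity costs a further logarithm here, while in Theorem \ref{thm:adapt} it costs only a constant.

\subsection{Control of the stopped exponential martingale}\label{sec:mart}

The root $z=\psi(\xi)$ of $\E e^{i\xi Y_\tau-z\tau}=1$ is simple exactly when $\E[\tau M_\tau]\ne0$, where $M_t:=e^{i\xi Y_t-t\psi(\xi)}$.

\begin{thm}\label{thm:mart}
Let $Y$ be compound Poisson with $\lambda\Delta\le\log2$. For every stopping time $0<\tau\le\Delta$ and every $\xi\in\R$, the real part of $\E[\tau M_\tau]$ is strictly positive, and
\[
\Real\E[\tau M_\tau]\ge\tfrac12\big(2-e^{\lambda\Delta}\big)\E\tau .
\]
\end{thm}

\section{Proofs}\label{sec:proofs}

Section \ref{sec:prep} prepares the proof of Theorem \ref{thm:adapt}, and the theorems are then proved in order. The proof of Theorem \ref{thm:mart}, given last, is independent of the rest.

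\subsection{Preparatory results}\label{sec:prep}

Here and in Section \ref{sec:padapt}, $\nu\in\mathcal V$, the scheme is arbitrary and $T$ is large. Except in the bias bound \eqref{eq:bias}, constants depend only on the parameters listed for $\kappa_0$.

We use two standard inequalities for martingale differences $h_1,\dots,h_m$ and $r\ge2$ \cite{B73,P94}. Burkholder's inequality, valid in Hilbert spaces, gives $\E|\sum h_k|^r\lesssim m^{r/2}\max_k\E|h_k|^r$. Rosenthal's inequality gives $\E|\sum h_k|^r\lesssim\E(\sum\E_{k-1}h_k^2)^{r/2}+\sum\E|h_k|^r$, where $\E_{k-1}$ is the conditional expectation given the past.

Call $\eta$ \emph{admissible} if $|\eta|\le3\eta_0$ and, in case (C), $\eta\le0$. With $\beta:=\alpha/(q+1)$ we then have $e^{\eta x}\le e^{\beta|x|}$ on the support of every measure below. Write $\zeta=\xi-i\eta$, so that $\psi(\zeta)=\FT\nu_\eta(\xi)-\lambda$ is bounded. Define
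\begin{gather*}
S(\zeta):=G(\zeta,\psi(\zeta)),\qquad V(\zeta):=-\partial_zG(\zeta,\psi(\zeta))=\frac1T\sum_{j\le n}\tau_je^{i\zeta Z_j-\tau_j\psi(\zeta)},\\
S_0:=H(\lambda),\qquad V_0:=H'(\lambda)=\frac1T\sum_{j\le n}\tau_je^{\lambda\tau_j}\one_{Z_j=0}.
\end{gather*}

The number of observations is not controlled, so we group them into $m:=\lceil T/\Delta\rceil$ blocks
\[
\mathcal I_k:=\{j\le n:(k-1)\Delta\le t_{j-1}<k\Delta\}.
\]
Let $\theta_k$ be the first observation time not before $k\Delta$, and let $\E_k$ denote expectation given $\mathcal A_{\theta_k}$. The intervals of block $k$ lie in $(\theta_{k-1},\theta_k]$, which has length at most $2\Delta$.

If $A\in\mathcal A_{\theta_{k-1}}$, then $A\cap\{j\in\mathcal I_k\}\in\mathcal A_{t_{j-1}}$. Hence, if the $j$th summand of a block has zero mean given $\mathcal A_{t_{j-1}}$, and the sum of the moduli is integrable, then the block sum has zero mean under $\E_{k-1}$. The same holds for non-negative means.

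Let $\bar\nu:=\sum_{l\ge1}\Delta^{l-1}\nu^{*l}/l!$ and $\Pi_k:=\sum_{j\in\mathcal I_k,\,Z_j\ne0}\delta_{Z_j}$, and define
\[
D_k:=\sum_{j\in\mathcal I_k}e^{\lambda\tau_j}\big(\delta_{Z_j}*\exp^*(-\tau_j\nu)-\one_{Z_j=0}\,\delta_0\big),\qquad\Lambda_k:=e^{\beta|\cdot|}\big(\Pi_k+\bar\nu+\Pi_k*\bar\nu\big).
\]
Since $|\exp^*(-\tau_j\nu)-\delta_0|\le\tau_j\bar\nu$, the measures $D_k^\eta:=e^{\eta\cdot}D_k$ satisfy
\begin{equation}\label{eq:D}
|D_k^\eta|\le C\Lambda_k\qquad\text{and}\qquad S(\zeta)-S_0=\frac1T\sum_{k\le m}\FT D_k^\eta(\xi).
\end{equation}

\begin{lem}\label{lem:dom}
There is a deterministic $\varrho\ge0$ with $\norm\varrho_\infty+\int\log(e+|x|)\varrho(x)dx\le C$ such that
\[
\E_{k-1}\big[(1+\norm{\Lambda_k})^q\,\Lambda_k(dx)\big]\le\varrho(x)dx .
\]
\end{lem}

\begin{proof}
Let $X_1,\dots,X_N$ be the jumps in $(\theta_{k-1},\theta_{k-1}+2\Delta]$. They are independent of $\mathcal A_{\theta_{k-1}}$. Whatever the scheme, each non-zero increment is the sum of a run of consecutive jumps. Hence
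\[
\Pi_k\le\sum_{a\le b}\delta_{X_a+\dots+X_b}\qquad\text{and}\qquad1+\norm{\Lambda_k}\lesssim(1+N^2)\prod_{a\le N}e^{\beta|X_a|}.
\]
Put $f:=e^{\alpha|\cdot|}\nu$ and recall that $(q+1)\beta=\alpha$. Conditioning on $N$ gives $\E_{k-1}(1+\norm{\Lambda_k})^q\le C$ and
\[
\E_{k-1}\big[(1+\norm{\Lambda_k})^qe^{\beta|\cdot|}\Pi_k\big]\lesssim\sum_{N\ge1}\frac{(2\Delta)^N(1+N^2)^qN}{N!}\sum_{l=1}^N\norm f_1^{N-l}f^{*l}.
\]
The supremum and the logarithmic moment of $f^{*l}$ are at most $l(2B)^l$, so the right side has the required properties. The other two terms of $\Lambda_k$ are handled using $e^{\beta|\cdot|}\bar\nu\le\sum_l\Delta^{l-1}f^{*l}/l!$.
\end{proof}

Almost surely no run of jumps sums to zero, so $Z_j=0$ exactly when the $j$th interval contains no jump. Optional stopping therefore shows that $e^{\lambda\tau_j}\one_{Z_j=0}$ has conditional mean one. Together with \eqref{eq:wald}, this gives $\E_{k-1}\FT D_k(\xi)=0$ for all real $\xi$. Hence $D_k$ and $D_k^\eta$ are measure-valued martingale differences. The block sums of $TS_0$ are martingale differences too, bounded by $C(1+N)$ with $N$ as in the last proof. By Burkholder's inequality,
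\begin{equation}\label{eq:mom}
\E|S_0|^q+\E|S(\zeta)|^q\lesssim T^{-q/2}.
\end{equation}

\begin{prop}\label{prop:noise}
Let $\mathcal N_{\eta,J}:=T^{-1}K_J*\sum_kD_k^\eta$. For admissible $\eta$, $J\le\Jm$ and $r\in\{2,p\vee2\}$,
\[
\E\Big(\norm{\mathcal N_{\eta,J}}_r-C\sqrt{2^J\ell_r/T}\Big)_+\lesssim T^{-1/2}.
\]
\end{prop}

\begin{proof}
Write $h_k:=K_J*D_k^\eta$, $U_k:=h_1+\dots+h_k$ and $A:=T2^J$, and note that $4^J\le A$. By H\"older's inequality and Lemma \ref{lem:dom}, for any $\mathcal A_{\theta_{k-1}}$-measurable function $f$,
\begin{equation}\label{eq:holder}
\E_{k-1}\Big[\norm{\Lambda_k}^b\Big(\int|f|\,d\Lambda_k\Big)^a\Big]\le\int|f|^a\varrho,\qquad a\ge1,\ b\ge0,\ a+b\le q+1 .
\end{equation}
In particular $\E_{k-1}|h_k|^a\lesssim|K_J|^a*\varrho$, a function whose $L^1$- and $L^\infty$-norms are $O(2^{J(a-1)})$.

\emph{The case $r<\infty$.} Applying Rosenthal's inequality pointwise and integrating gives $\E\norm{U_k}_{2r-2}^{2r-2}\lesssim A^{r-1}$. Writing $U=U_{k-1}$, Taylor's formula gives $\norm{U_k}_r^r-\norm U_r^r\le L_k+CQ_k$, where
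\[
L_k:=r\int|U|^{r-2}Uh_k,\qquad Q_k:=\int\big(|U|^{r-2}h_k^2+|h_k|^r\big).
\]
We have $h_k^2\lesssim\norm{\Lambda_k}\,K_J^2*\Lambda_k$ and $\norm{h_k}_r^r\lesssim2^{J(r-1)}\norm{\Lambda_k}^r$. Move the kernels onto the powers of $U$ and apply \eqref{eq:holder}, then Young's and H\"older's inequalities. This gives
\begin{align*}
\E_{k-1}L_k&=0,&\E_{k-1}L_k^2&\lesssim\norm U_{2r-2}^{2r-2},\\
\E_{k-1}Q_k&\lesssim2^J\norm U_r^{r-2}+2^{J(r-1)},&\E_{k-1}Q_k^2&\lesssim4^J\norm U_{2r-2}^{2r-4}+4^{J(r-1)}.
\end{align*}
Let $\mathcal M$ be the maximal modulus of the martingale with differences $L_k+C(Q_k-\E_{k-1}Q_k)$. By Doob's inequality, $\E\mathcal M^2\lesssim TA^{r-1}$. For $U^*:=\max_k\norm{U_k}_r$ we obtain
\[
(U^*)^r\le CA(U^*)^{r-2}+CA^{r/2}+\mathcal M,\qquad\text{and hence}\qquad(U^*)^r\le CA^{r/2}+2\mathcal M .
\]
By concavity of the $r$th root, $U^*\le C\sqrt A+C\mathcal MA^{-(r-1)/2}$. The last term has mean $O(\sqrt T)$, as required.

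\emph{The case $r=\infty$.} Let $h_k'$ be $h_k\one\{\norm{\Lambda_k}\le T^{\vartheta/3}\}$ minus its conditional mean, and let $U':=\sum_kh_k'$. Then $\E\norm{U_m-U'}_\infty\lesssim AT^{-\vartheta q/3}\le1$.

With $t:=\sqrt{(\log T)/A}$ we have $t|h_k'|\le1$, so $\E\cosh(tU'(x))\le\exp(CTt^2K_J^2*\varrho(x))$. Using $e^y-1\le ye^y$ we get $\E\int(\cosh(tU')-1)\le T^C$.

The spectrum of $U'$ lies in $[-2^J,2^J]$, so its derivative is bounded by $2^J\norm{U'}_\infty$. Hence $|U'|\ge\norm{U'}_\infty/2$ on an interval of length $2^{-J}$. It follows that $\E e^{t\norm{U'}_\infty/2}\le T^{C_1}$ for some $C_1$, and therefore
\[
\E\big(\norm{U'}_\infty-2(C_1+1)\sqrt{A\log T}\big)_+\le2/(tT)\le2 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:event}
There is an event $\Omega_T$ with $\Pr(\Omega_T^c)\lesssim T^{-1/2}$ on which the following hold for all admissible $\eta$:
\begin{itemize}
\item[(i)] $c\le V_0\le C$ and $|S_0|\le C\sqrt{(\log T)/T}$;
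\item[(ii)] $|\partial_zG(\zeta,z)|+|\partial_z^2G(\zeta,z)|\le C$ whenever $\xi\in\R$ and $|z-\psi(\zeta)|\le1$;
\item[(iii)] $|S(\zeta)|\le C/\log T$ for $|\xi|\le\Xi$, if $\eta$ belongs to one of the grids;
\item[(iv)] $\int_{-\Xi}^\Xi|V(\xi-i\eta)-V_0|^2d\xi\le C$;
\item[(v)] in case (A), $|V(\xi)|\ge c$ for $|\xi|\le\Xi$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Cut $[0,T]$ into windows of length $3\Delta$. These are free of jumps independently, each with probability at least $e^{-3\bar\lambda\Delta}$. The middle third of such a window is covered by observation intervals with $Z_j=0$. Hence $V_0\ge c$ outside an event of exponentially small probability. The upper bound on $V_0$ is trivial. The bound on $S_0$ is Bernstein's inequality for martingales, since its block sums have conditionally bounded exponential moments.

Next let $\bar\Lambda:=T^{-1}\sum_k\Lambda_k$. With probability $1-O(1/T)$,
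\begin{equation}\label{eq:Lbar}
\norm{\bar\Lambda}\le C,\qquad\int\Big(1\wedge\frac{|x|}T\Big)\bar\Lambda(dx)\le\frac C{\log T},\qquad\big\|\,|K_{\Jm+1}|*\bar\Lambda\big\|_2\le C .
\end{equation}
Indeed, by Lemma \ref{lem:dom} these bounds hold when each $\Lambda_k$ is replaced by $\E_{k-1}\Lambda_k$. The three martingale remainders have $q$th moments $O((\Xi/T)^{q/2})=O(T^{-4})$.

(ii) This follows from $T^{-1}\sum_j\tau_je^{\eta Z_j}\lesssim1+\norm{\bar\Lambda}$.

(iii) By \eqref{eq:mom}, $q\ge8$ and a union bound, the claim holds at all points $\xi\in T^{-1}\mathbb Z\cap[-\Xi,\Xi]$ with probability $1-O(1/T)$. When $\xi$ moves by at most $1/T$, the logarithmic moment shows that $\psi$ changes by $O(1/\log T)$. So do $S$ and $V$, by (ii) and the second bound in \eqref{eq:Lbar}.

(iv) Let $\pi_\eta:=T^{-1}\sum_{Z_j\ne0}\tau_je^{\lambda\tau_j+\eta Z_j}\delta_{Z_j}$, so that $0\le\pi_\eta\le C\bar\Lambda$. Then
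\[
V(\zeta)-V_0=\FT\pi_\eta(\xi)+O(|\FT\nu_\eta(\xi)|).
\]
As $\FT K_{\Jm+1}=1$ on $[-\Xi,\Xi]$, the claim follows from Plancherel's theorem, $\norm{\nu_\eta}_2\le B$ and the third bound in \eqref{eq:Lbar}.

(v) Let $c_0:=(2-e^{\bar\lambda\Delta})/2$. Apply Theorem \ref{thm:mart} to the process restarted at $t_{j-1}$, conditionally on any event of $\mathcal A_{t_{j-1}}$. It shows that $\tau_j(\Real e^{i\xi Z_j-\tau_j\psi(\xi)}-c_0)$ has non-negative conditional mean. The block sums are bounded, so Azuma's inequality gives $\Pr(\Real V(\xi)<c_0/2)\le e^{-cT}$. We pass to all $\xi$ as in (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:adapt}}\label{sec:padapt}

We first find a line on which the true root is well separated. We then show that on any well-conditioned line the estimator follows the true root.

\begin{prop}\label{prop:line}
There is a constant $a>0$ such that, on $\Omega_T$, each admissible grid contains an $\eta$ with $|V(\xi-i\eta)|\ge2a$ for all $|\xi|\le\Xi$.
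\end{prop}

\begin{proof}
Case (A) is Lemma \ref{lem:event}(v). Otherwise the two signs are treated alike, and we take the positive one. The function $V$ is holomorphic and bounded by $C$ on the strip $0<\eta<3\eta_0$. Hence it is uniformly Lipschitz on $\eta_0\le\eta\le2\eta_0$.

Divide the part $|\xi|\le\Xi$ of this narrower strip into boxes of unit width. Call a box bad if $|V|<V_0/2$ somewhere in it. In a bad box, $|V-V_0|\ge V_0/4$ on a set of area at least $c$. By Lemma \ref{lem:event}(iv), the number of bad boxes is at most a constant $N_0$. In particular, each lies within $N_0$ steps of a box that is not bad.

Let $\mathcal H$ be the family of holomorphic functions on the wider strip that are bounded by $C$ and have modulus at least $c$ somewhere in $\{|\xi|\le N_0+1,\ \eta_0\le\eta\le2\eta_0\}$. It contains $V(\cdot+l)$ whenever the box over $[l,l+1]$ is bad. It is compact by Montel's theorem, and its members have isolated zeros. Therefore
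\[
(f_1,\dots,f_{N_0})\mapsto\max_{\eta_0\le\eta\le2\eta_0}\ \min_{k\le N_0}\ \min_{0\le\xi\le1}|f_k(\xi-i\eta)|
\]
is continuous and positive on $\mathcal H^{N_0}$, and so is bounded below. Thus $|V|$ is bounded below by a constant along one line through all the boxes. By the Lipschitz bound, the same holds along the nearest line of the grid.
\end{proof}

\begin{lem}\label{lem:root}
On $\Omega_T$ we have $\hat\lambda-\lambda=-S_0/V_0+O(S_0^2)$. Moreover, let $\eta$ be an admissible grid point.
\begin{itemize}
\item[(a)] If $|V(\zeta)|\ge2a$ for $|\xi|\le\Xi$, then $\gamma(\eta)\ge a$.
\item[(b)] If $\gamma(\eta)\ge a$, then for $|\xi|\le\Xi$ we have $|V(\zeta)|\ge a/2$ and
\[
\hat\psi_\eta(\xi)-\psi(\zeta)=S(\zeta)/V(\zeta)+O(|S(\zeta)|^2).
\]
\end{itemize}
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{lem:event}(i), because $H$ is increasing and $H''$ is bounded near $\lambda$. Keeping only the zero increments shows that $-\partial_zG(-i\eta,z)\gtrsim V_0$ for real $z$ near $\psi(-i\eta)$. So the real zero of $G(-i\eta,\cdot)$ lies within $O(1/\log T)$ of $\psi(-i\eta)$. Put $r_0:=1\wedge(a/C)$, with $C$ from Lemma \ref{lem:event}(ii).

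(a) On the circle $|z-\psi(\zeta)|=r_0$, the function $G(\zeta,z)$ differs from $-V(\zeta)(z-\psi(\zeta))$ by at most $|S(\zeta)|+ar_0/2$. By Rouch\'e's theorem it has exactly one zero inside. This zero is simple, continuous in $\xi$ and within $O(|S(\zeta)|)$ of $\psi(\zeta)$. Hence it is $\hat\psi_\eta(\xi)$, and $\gamma(\eta)\ge2a-o(1)$.

(b) Let $d(\xi):=|\hat\psi_\eta(\xi)-\psi(\zeta)|$. Whenever $d(\xi)\le r_0$, Taylor's formula at $\hat\psi_\eta(\xi)$ gives $|S(\zeta)|\ge a\,d(\xi)/2$. By Lemma \ref{lem:event}(iii), $d$ never equals $r_0$. It is continuous and $d(0)<r_0$, so $d\le2|S|/a$ throughout. Both claims now follow from the bound on $\partial_z^2G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adapt}]
Work on $\Omega_T$ and let $\eta$ be a value of $\hat\eta(\cdot)$. By Proposition \ref{prop:line} and Lemma \ref{lem:root}(a), $\gamma(\eta)\ge a$. With $\mathfrak m:=1/V-1/V_0$, Lemma \ref{lem:root} gives
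\[
\hat\psi_\eta+\hat\lambda-\FT\nu_\eta=\frac{S-S_0}{V_0}+\mathfrak m\,(S-S_0)+\mathfrak m\,S_0+O\big(|S|^2+S_0^2\big).
\]
By Lemma \ref{lem:event}(iv), $\mathfrak m$ is bounded in both $L^2$ and $L^\infty$ on $[-\Xi,\Xi]$. Let $r:=p\vee2$, with conjugate exponent $r'$. Multiply by $\FT K_J$ and use \eqref{eq:D} with the Hausdorff--Young and H\"older inequalities:
\[
\norm{\hat\nu_{\eta,J}-K_J*\nu_\eta}_r\lesssim\norm{\mathcal N_{\eta,J}}_r+\norm{\mathcal N_{\eta,J}}_2+|S_0|2^{J(1/2-1/r)}+R_{\eta,J},
\]
where $R_{\eta,J}$ is the norm of $|S|^2+S_0^2$ in $L^{r'}([-2^J,2^J])$.

For each fixed $\eta$, the first two terms are covered by Proposition \ref{prop:noise}. By Lemma \ref{lem:event}(i), the third is at most $Cv_J+C(\log T)^CT^{-1/2}$. For the last, \eqref{eq:mom} and Minkowski's inequality give $\E R_{\eta,J}^{q/2}\lesssim(2^J/T)^{q/2}$. Hence $\E(R_{\eta,J}-v_J)_+\lesssim(2^J/T)^{q/4}\le T^{-2}$.

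Now sum these excesses over the $O(\log^2T)$ pairs $(\eta,J)$ and multiply by $e^{-\hat\eta(x)x}$. This factor is bounded on $I$. In cases (B) and (C) it also maps $L^2$ boundedly into $L^p(I)$ for $p<2$. With \eqref{eq:bias} we find a constant $\kappa_0$, not depending on $s$, such that on $\Omega_T$ and for all $J$,
\[
\norm{\hat\nu_J-\nu}_{L^p(I)}\le\kappa_0v_J+b_J,\qquad b_J:=C_s2^{-Js}+\mathcal R,\qquad\E\mathcal R\lesssim(\log T)^CT^{-1/2}.
\]
Since $b_J$ decreases and $v_J$ increases, $\mathrm{crit}(J)\le2b_J+2\kappa v_J$. Also
\[
\norm{\hat\nu_{\hat J}-\hat\nu_J}_{L^p(I)}\le\mathrm{crit}(J)+\mathrm{crit}(\hat J)\le2\,\mathrm{crit}(J).
\]
So the loss of $\hat\nu_{\hat J}$ is at most $5(\kappa v_J+b_J)$ for every $J$. Choosing $2^J\asymp(T/\ell_p)^{1/(2s+1)}$ gives the rate $\varepsilon_T$. For large $T$ the final truncation does not increase the loss, and it bounds the contribution of $\Omega_T^c$ by $O(T^{-1/2}\log T)$.
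\end{proof}

\subsection{Proof of Theorem \ref{thm:ident}}

The function $F(\xi,z):=\E e^{i\xi Z_1-z\tau_1}$ is the same for both processes. By \eqref{eq:wald}, their exponents $\psi$ and $\psi'$ are continuous solutions of $F(\xi,z)=1$ that vanish at $\xi=0$. The derivative $\partial_zF$ is jointly continuous. So if $\psi=\psi'$ at a point where $\partial_zF(\xi,\psi(\xi))=-\E[\tau_1M_{\tau_1}]\ne0$, then $\psi=\psi'$ near that point.

(a) By Theorem \ref{thm:mart}, the set $\{\psi=\psi'\}$ is open. It is also closed and non-empty, so it is $\R$.

(b) Since $\E\tau_1>0$, we have $\psi=\psi'$ on some interval $[-2h,2h]$. By the L\'evy--Khintchine formula, $\psi(\xi)-(2h)^{-1}\int_{-h}^h\psi(\xi+u)du$ is the Fourier transform of the finite measure
\[
\frac{\sigma^2h^2}6\,\delta_0+\Big(1-\frac{\sin hx}{hx}\Big)\nu(dx).
\]
Let $Q$ be the difference of these measures for the two processes. Then $\FT Q=0$ on $[-h,h]$, and $|Q|([x,\infty))\lesssim e^{-\omega(x)}$. Beurling's gap theorem \cite[Section VII.A]{K88} states that a finite measure $Q$ is zero if $\FT Q$ vanishes on an interval and $\int_1^\infty x^{-2}\log|Q|([x,\infty))\,dx=-\infty$. Hence the Gaussian parts and the L\'evy measures agree. The drifts then agree as well.\qed

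\subsection{Proof of Theorem \ref{thm:nonident}}

We need band-limited functions that decay faster than $W$. Ingham's theorem \cite{I34} states that, if $\epsilon(x)\downarrow0$ and $\int_1^\infty\epsilon(x)x^{-1}dx<\infty$, there is a non-zero function of order $O(e^{-|x|\epsilon(|x|)})$ with spectrum in any given interval. Apply it with $x\epsilon(x)=\omega(x)+\sqrt x$, then translate, take the squared modulus and symmetrise. We obtain an even function $\phi\ge0$ with
\[
\phi(0)=1,\qquad\operatorname{supp}\FT\phi\subset[-\tfrac14,\tfrac14],\qquad\phi(x)\lesssim W(x)/(1+x^2).
\]
For $R\ge2$ put
\[
k_0(x):=\phi(x)\frac{\sin(3x/4)}{\pi x},\qquad k_R(x):=2\cos(Rx)k_0(x),\qquad g_R(x):=\cos(Rx)\phi(x).
\]
Then $\FT k_R=1$ on $E_R:=\{\xi:||\xi|-R|\le1/2\}$, and $\FT k_R=0$ where $||\xi|-R|\ge1$. The function $\FT g_R$ is real, non-zero and supported in $E_R$.

\begin{proof}[Proof of (a)]
By a change of time, assume that $\lambda=1$ and $\Delta>\log2$.

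\emph{Step 1: the first rule.} Let $u\in(0,\Delta)$. Set $\tau:=u$ if there is no jump in $[0,u]$. Otherwise let $\tau$ be the minimum of $\Delta$ and the second jump time. The law of $(\tau,Y_\tau)$ is
\begin{equation}\label{eq:law}
e^{-u}\delta_{(u,0)}+e^{-t}(t\wedge u)\one_{t<\Delta}\,dt\,\nu^{*2}(dx)+ue^{-\Delta}\delta_\Delta(dt)\,\nu(dx).
\end{equation}
Define the real-analytic function
\[
h(w):=-\int_0^ue^{-tw}dt\Big/\int_0^\Delta(t\wedge u)e^{-tw}dt .
\]
We have $h(0)<0$, and $h(-1)\to-1/(e^\Delta-1)>-1$ as $u\to0$. This is where $\Delta>\log2$ is used. Fix $u$ with $h(-1)>-1$. Then $h$ has a fixed point $w_*\in(-1,0)$, and $h$ is not the identity on any interval.

\emph{Step 2: a density whose transform equals $w_*$ on $E_R$.} Choose a smooth, even, compactly supported probability density $\chi$, concentrated near $\pm\pi$, with $b:=-\FT\chi(1)>|w_*|$. Let $\chi_R:=R\chi(R\cdot)$ and $e_R:=\chi_R*k_R+bk_R$. Then
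\[
e_R(x)=2\Real\Big[e^{iRx}\int\chi_R(y)e^{-iRy}\big(k_0(x-y)-k_0(x)\big)dy\Big].
\]
This is both $O(1/R)$ and $O(W(x)/(1+x^2))$, so $\sup|e_R|/W\to0$ as $R\to\infty$. Let $\rho$ be the probability density proportional to $W*\phi$. By \eqref{eq:W}, $\rho\asymp W$. For a large fixed $R$,
\[
\nu_0:=\frac{|w_*|}b(\chi_R-e_R)+\Big(1-\frac{|w_*|}b\Big)\rho
\]
is therefore a probability density with $\nu_0\asymp W$ and $\FT\nu_0=w_*$ on $E_R$.

\emph{Step 3: the two densities.} Expand $h(w_*+w)=w_*+\sum_{l\ge1}h_lw^l$. For small $\epsilon>0$, set
\[
\nu':=\nu_0+\epsilon g_R,\qquad\nu:=\nu_0+\sum_{l\ge1}h_l\epsilon^lg_R^{*l},\qquad f:=\nu'-\nu .
\]
By \eqref{eq:W} both perturbations are $O(\epsilon W)$. They are band-limited and integrate to zero. So $\nu,\nu'\asymp W$ are probability densities with bounded and integrable derivatives of all orders. Off $E_R$ we have $\FT f=0$, and on $E_R$ we have $\FT\nu=h(\FT\nu')$. As $\FT g_R$ takes an interval of values, $f\ne0$.

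\emph{Step 4: the second rule.} Let $y_t\in L^1$ solve
\[
\dot y_t=\nu'*y_t+\one_{t<u}f+(t\wedge u)\,f*\nu,\qquad y_0=0 .
\]
By Step 3 and the definition of $h$,
\[
\FT y_\Delta=\FT f\,e^{\Delta\FT\nu'}\int_0^\Delta e^{-t\FT\nu'}\big(\one_{t<u}+(t\wedge u)\FT\nu\big)dt=0 .
\]
Gronwall's inequality in the norm $\sup|\cdot|/W$ gives $|y_t|\le C\epsilon tW$. For small $\epsilon$, the function $z_t:=(t\wedge u)\nu+y_t$ is therefore at least $(t\wedge u)\nu/2$. So $a_t:=(t\wedge u)\nu^{*2}/z_t$ is non-negative and bounded, and
\begin{equation}\label{eq:fwd}
\dot z_t=\one_{t<u}\,\nu'+\nu'*z_t-a_tz_t,\qquad z_0=0,\qquad z_\Delta=u\nu .
\end{equation}

Let $Y'$ have L\'evy density $\nu'$. Stop it at $u$ if it has not jumped by then. Otherwise, from the first jump on, stop it at rate $a_t(Y_t')$, and at time $\Delta$ at the latest. Call this time $\tau'$. The equation in \eqref{eq:fwd} is the forward equation for the density of $e^t\Pr(Y_t'\in dx,\,Y_t'\ne0,\,\tau'>t)$. It has a unique solution in $L^1$, so this density is $z_t$ for $t<\Delta$. Hence $(\tau',Y'_{\tau'})$ has the law \eqref{eq:law}. Restarting the two rules after each observation gives the two schemes.
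\end{proof}

Part (b) rests on the next lemma, which holds for every weight.

\begin{lem}\label{lem:swap}
Let $Y$ be a L\'evy process with $\nu(dx)\gtrsim W(x)dx$. Suppose that the law of $Y_{\Delta/2}$ factorises into probability measures as $P=P_1*P_2$. There are $\epsilon_0,C>0$ with the following property. Let $k$ and $g$ be real integrable functions with
\[
|k*P_1|\le\epsilon_0W,\qquad|g|\le\epsilon_0W,\qquad\textstyle\int g=0,
\]
and let $Y'$ have exponent $\psi+\FT g$. Then there are stopping times $\tau,\tau'$ with values in $\{\Delta/2,\Delta\}$ such that the laws of $(\tau,Y_\tau)$ and $(\tau',Y'_{\tau'})$ are within $C\norm{g-g*k}_1$ in total variation.
\end{lem}

\begin{proof}
For small $\epsilon_0$ we have $|g|\le\nu/2$, so $Y'$ exists. The law $P$ has a compound Poisson factor $P_W$ whose L\'evy density is a multiple of $W$. By \eqref{eq:W}, $W*P_W\lesssim W\lesssim P_W$, and hence $W*P\lesssim P$. Also $W\lesssim W*P_1$, so
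\[
|k*P|\le\epsilon_0W*P_2\lesssim\epsilon_0W*P\lesssim\epsilon_0P .
\]
Likewise, the law $P'=P*\exp^*(\Delta g/2)$ of $Y'_{\Delta/2}$ satisfies $|P'-P|\lesssim\epsilon_0P$. Choose $\epsilon_0$ so that $|k*P|\le P/6$ and $|P'-P|\le P/8$. Put
\[
Q':=\tfrac12P-\tfrac32k*P,\qquad Q:=Q'+P-P' .
\]
Then $0\le Q\le P$ and $0\le Q'\le P'$.

At time $\Delta/2$, let $Y$ continue to time $\Delta$ with probability $(dQ/dP)(Y_{\Delta/2})$, and stop it otherwise. Treat $Y'$ in the same way, using $dQ'/dP'$. The parts stopped at $\Delta/2$ agree, since $P-Q=P'-Q'$. The parts stopped at $\Delta$ differ by
\[
Q*P-Q'*P'=(P-P')*(Q'+P)=\tfrac32(P-P')*P*(\delta_0-k).
\]
Finally, $P-P'$ is the convolution of $g$ with a measure of bounded total variation.
\end{proof}

\begin{proof}[Proof of (b)]
Let $P_1$ be the factor of $P$ made of the Gaussian part and the jumps in $[-1,1]$. It has all exponential moments \cite[Theorem 25.17]{S99}. So \eqref{eq:W} gives $|k_R*P_1|\lesssim W/(1+x^2)$, uniformly in $R$.

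The function $\Phi:=-\log|\FT P_1|$ is unbounded, because by Fatou's lemma its averages over $[0,R]$ diverge. Also $\sqrt\Phi$ is subadditive. Hence $\sup_{|\xi-R|\le1}|\FT P_1(\xi)|\to0$ along a sequence $R\to\infty$, and along it $\norm{k_R*P_1}_\infty\to0$.

These two bounds give $|k_R*P_1|\le\epsilon_0W$ for some $R$. Apply Lemma \ref{lem:swap} with $k=k_R$ and with $g$ a small multiple of $g_R$. Then $g=g*k$, so the two laws coincide. Restart the rules after each observation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:levy}}

\emph{Lower bound.} Let $Y$ be centred, with $\sigma^2=B$ and $\nu(x)=c/\cosh(2\alpha x)$. Choose $c$ so small that the two constraints on $\nu$ hold with $B/2$. Take $\omega(x)=2\alpha x$, and let $P_1$ be the Gaussian factor of $P$.

This time let $\FT\phi(\zeta)$ be the multiple of $\exp(-\cosh(\zeta/(3\alpha)))$ for which $\phi(0)=1$. On the strip $|\Imag\zeta|\le3\alpha$ it is $O(\exp(-\frac12\cosh(\Real\zeta/(3\alpha))))$. Shifting the contour shows that $\phi$ and its derivatives are $O(e^{-3\alpha|x|})$. Put
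\[
k(x):=2\cos(Rx)\phi(x)\frac{\sin(Rx/2)}{\pi x},\qquad g(x):=\epsilon R^{-s}\sin(Rx)\phi(x).
\]
Thus $\FT k$ is the convolution of $\FT\phi/(2\pi)$ with the indicator of $\{R/2\le|\xi|\le3R/2\}$. On the lines $\Imag\zeta=\pm3\alpha$ it is bounded. Moreover, on these lines and with $\delta_R:=C\exp(-e^{cR})$:
\begin{itemize}
\item $|\FT k|\le\delta_R$ where $|\Real\zeta|\le R/4$;
\item $|1-\FT k|\le\delta_R$ where $||\Real\zeta|-R|\le R/4$;
\item outside the latter set, $|\FT g|$ has integral at most $\delta_R$.
\end{itemize}
So the integrals of $|\FT k\,\FT P_1|$ and $|\FT g\,(1-\FT k)|$ along these lines are $o(1)$ and $O(\delta_R)$ as $R\to\infty$. Shifting the contour again gives
\[
|k*P_1|\le o(1)e^{-3\alpha|x|}\le\epsilon_0W,\qquad\norm{g-g*k}_1\lesssim\delta_R .
\]

We have $\int g=0$ and $\norm{x^2g}_{B^s_{2,\infty}}\lesssim\epsilon$. So for a small fixed $\epsilon$, Lemma \ref{lem:swap} applies and $Y'\in\mathcal L$. Restart the rules after each observation. The data are then determined by at most $2T/\Delta+1$ independent pairs, so their two laws are within $O(T\delta_R)$ in total variation. This tends to zero if $R=C\log\log T$ with $C$ large. Since $\norm{x^2g}_2\gtrsim R^{-s}$, the two-point argument \cite[Section 2.3]{T09} gives the lower bound.

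\emph{Upper bound.} The exponents in $\mathcal L$ are holomorphic for $|\Imag\zeta|<\alpha$. There they satisfy $-\psi''=\sigma^2+\FT[x^2\nu]$ and $|\psi(\zeta)|\le B(|\zeta|+|\zeta|^2)$. For a small $\xi_0\le1$, let $\tilde\psi$ minimise $\int_0^{\xi_0}|G(\xi,\tilde\psi(\xi))|^2d\xi$ over $\mathcal L$, to within $1/T$. Let $\tilde\sigma^2$ and $\tilde\nu$ be its characteristics.

By \eqref{eq:wald}, the summands of $G(\xi,\psi(\xi))$ are martingale differences. Their conditional variances are the conditional means of $e^{-2\tau_j\Real\psi(\xi)}-1\lesssim\tau_j$. Hence $\E|G(\xi,\psi(\xi))|^2\lesssim1/T$ on $[0,\xi_0]$.

Next, $\sum_{j\le n}\tau_j|Z_j|\le2\Delta\sum_{k\le m}O_k$, where $O_k$ is the oscillation of $Y$ on $[(k-1)\Delta,(k+1)\Delta]$. These variables are $1$-dependent, with bounded second moments. So the sum is at most $CT$ with probability $1-O(1/T)$. On this event, for $\xi\in[0,\xi_0]$ and $|z|\le2B\xi_0$,
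\[
|\partial_zG(\xi,z)+t_n/T|\le C\xi_0\le1/2
\]
if $\xi_0$ is small enough. Thus $|\tilde\psi-\psi|\le2|G(\cdot,\tilde\psi)-G(\cdot,\psi)|$ on $[0,\xi_0]$. It follows that, with probability $1-O(T^{-1/2})$, the function $f:=\tilde\psi-\psi$ satisfies $\int_0^{\xi_0}|f|^2\le T^{-1/2}$. Being Lipschitz, it is then $O(T^{-1/6})$ on $[0,\xi_0]$.

Let $R:=(\alpha/8)\log\log T$, and let $A\asymp R^2$ bound $|f|$ on the part $|\Real\zeta|\le R+2\alpha$ of the strip. By the two-constants theorem, $|f|/A\le T^{-c}$ on the disc $|\zeta|\le\alpha/4$. Now use the three-circles theorem with radii $\alpha/4$, $\alpha/2$ and $\alpha$. It turns a bound $|f|/A\le e^{-y}$ on a disc of radius $\alpha/4$ with real centre into the bound $e^{-y/2}$ on its translates by $\pm\alpha/4$. After $\lceil4R/\alpha\rceil$ steps, Cauchy's estimate gives
\[
\sup_{|\xi|\le R}\big|\tilde\sigma^2-\sigma^2+\FT[x^2(\tilde\nu-\nu)](\xi)\big|=\sup_{|\xi|\le R}|f''(\xi)|\lesssim e^{-\sqrt{\log T}} .
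\]
By the Besov bound, $\FT[x^2(\tilde\nu-\nu)]$ has $L^2$-norm $O(R^{-s})$ on $\{|\xi|\ge R/2\}$. Using the display on $[R/2,R]$ gives $\sqrt R\,|\tilde\sigma^2-\sigma^2|\lesssim R^{-s}$. Using it on $[-R,R]$ then gives $\norm{x^2(\tilde\nu-\nu)}_2\lesssim R^{-s}$. On the exceptional event the loss is bounded, which completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:mart}}

By optional stopping, $\E[\tau M_\tau]=\E\int_0^\tau M_t\,dt$. Call this number the value of $\tau$.

We first reduce to the natural filtration of $Y$, in the standard way \cite{BC77}. The process $\Pr(\tau>t\mid Y)$ has a decreasing right-continuous version. It is adapted to the natural filtration, because the increments after $t$ are independent of $\mathcal A_t$. For $v\in(0,1)$, let $\tau^v\le\Delta$ be the first time it is at most $v$. Both $\E\tau$ and the value of $\tau$ are the averages over $v$ of the same quantities for $\tau^v$. So it suffices to treat natural stopping times, provided we allow $\tau=0$.

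Let $\mathcal K_r\subset\mathbb C$ be the set of values of natural stopping times $\tau\le r$. Let $d(r)$ be $\lambda$ times its diameter, which is finite and increasing in $r$. For such a $\tau$, there is a constant $u\in[0,r]$ with $\tau\wedge T_1=u\wedge T_1$, where $T_1$ is the first jump time \cite[Appendix A2]{B81}.

Fix $t<u$. Given $T_1>t$, the time $\tau-t$ is a stopping time of the restarted process, with some value $k(t)\in\mathcal K_{r-t}$. Given a first jump of size $x$ at time $t$, it has some value $k(t,x)\in\mathcal K_{r-t}$. Condition on the first jump and use $\lambda+\psi(\xi)=\FT\nu(\xi)$. This gives
\[
k(t)=\int_t^ue^{-(t'-t)\FT\nu(\xi)}\Big(1+\int e^{i\xi x}k(t',x)\,\nu(dx)\Big)dt' .
\]
Thus $k(u)=0$ and, for almost every $t$,
\[
-k'(t)=1+\int e^{i\xi x}\big(k(t,x)-k(t)\big)\,\nu(dx).
\]
Only differences of points of $\mathcal K_{r-t}$ appear in the integral. Therefore
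\begin{equation}\label{eq:disc}
|k(0)-u|\le\int_0^ud(r-t)\,dt .
\end{equation}

Take two stopping times with constants $u\le u'$. By \eqref{eq:disc}, their values differ by at most
\[
\int_0^ud(r-t)\,dt+(u'-u)+\int_0^{u'}d(r-t)\,dt\le\int_0^r\big(\max\{1,d(t)\}+d(t)\big)dt .
\]
So $d(r)\le\lambda\int_0^r(\max\{1,d\}+d)$. The integrand is an increasing Lipschitz function of $d$, so $d$ lies below the solution of the corresponding equation. That solution is $e^{\lambda r}-1$ until it reaches $1$, which happens at $\lambda r=\log2$. Inserting this bound into \eqref{eq:disc} with $r=\Delta$ gives
\[
\Real k(0)\ge\int_0^u\big(2-e^{\lambda(\Delta-t)}\big)dt\ge u\big(2-e^{\lambda\Delta}\big).
\]
The integral is strictly positive unless $u=0$, that is, unless $\tau=0$. Finally, $\E\tau\le u+\Delta\Pr(T_1\le u)\le u(1+\lambda\Delta)\le2u$, which gives the stated bound.\qed

\end{document}
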